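\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
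\newcommand{\cN}{\mathcal N}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\se}{\mathsf e}
\newcommand{\pw}{\mathsf p}
\newcommand{\ov}[1]{\overline{#1}}

\title{Counting elliptic difference equations with prescribed local types, and a triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hodge--Deligne polynomial of the moduli space of symmetric elliptic difference equations of any rank with generic prescribed local types. The answer is the plethystic logarithm of one scalar product in the elliptic Hall algebra. It is an elliptic counterpart of the formulas of Hausel--Letellier--Rodriguez-Villegas, Schiffmann and Mellit for character varieties and Higgs bundles.

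The formula reveals a hidden symmetry. For semisimple local types, the normalized Hodge--Deligne polynomial in $u,v$ is invariant under all permutations of $u$, $v$ and $1/uv$.

We also show that for generic local types the moduli space is irreducible when it is nonempty, and that in the semisimple case it has the Hodge--Deligne polynomial of a relative compactified Jacobian of spectral curves. For semisimple local types with no genericity assumption, we compute the Hodge--Deligne series of the moduli stack and decide when it is nonempty.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a smooth complex curve of genus one, with two involutions $\sigma_0,\sigma_1$ whose product has infinite order. A symmetric elliptic difference equation, or \textbf{elliptic equation}, is a system
\begin{equation}\label{eq:system}
y(\sigma_1x)=y(x),\qquad y(\sigma_0x)=A(x)y(x),\qquad A\in \mathrm{GL}_r(\C(E)),\quad A(\sigma_0x)A(x)=1.
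\end{equation}
These equations were introduced by Rains \cite{R1}. They degenerate to $q$-difference, difference and differential equations on the line. Herrad\'on Cueto \cite{HC} described their singularities by \emph{local types}, with a view to the moduli spaces obtained by prescribing the singularities. The first interesting such space is the space of initial conditions of Sakai's elliptic Painlev\'e equation \cite{Sa}. The purpose of this paper is to compute the Hodge--Deligne polynomials $\HD(M)\in\Z[u,v]$ of these spaces in every rank.

Fix a rank $r$ and points $p_1,\dots,p_m\in E$ in distinct free orbits of $G=\langle\sigma_0,\sigma_1\rangle$. Up to a rank one twist, a local type at $p_i$ is a partition $\lambda^i$ with at most $r$ parts. It is \textbf{semisimple} if it is a single column. Let $M(\bl)$ be the moduli space of equations with local types $\bl=(\lambda^1,\dots,\lambda^m)$ and no other singularities. The determinant imposes one linear relation on the $p_i$, the Fuchs relation. We say that $(p,\bl)$ is \textbf{generic} if this relation holds, but fails for every possible subequation (Definition~\ref{def:generic}). If $\mu=\mu(\bl)$ is the list of the lengths of all the columns of all the $\lambda^i$, we put
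\begin{equation}\label{eq:g}
\delta=\tfrac12\sum_j\mu_j,\qquad g=1-r^2+\tfrac12\sum_j\mu_j(r-\mu_j).
\end{equation}

Our formula uses the elliptic Hall algebra of Burban and Schiffmann \cite{BS}. It has generators $U_\ba$ indexed by lattice vectors and an explicit scalar product; both are recalled in Section~\ref{sec:algebra}. Put
\[
\Phi_\ba(s)=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}U_{k\ba}s^k\Big),\qquad
\Psi(t,w)=\Phi_{(1,0)}(t)\,\Phi_{(1,2)}(tw)\,\Phi_{(1,4)}(tw^2)\cdots.
\]
Define $H_{r,d,\mu}\in\Q(u,v)$ by the following identity, in which $\Exp$ is the plethystic exponential:
\begin{equation}\label{eq:H}
\big\langle \Psi(1,1),\ \Phi_{(0,1)}(z_1)\Phi_{(0,1)}(z_2)\cdots\Psi(t,w)\big\rangle
=\Exp\left(\frac{\sum_{r,d,\mu} H_{r,d,\mu}\,t^rw^dz^\mu}{(1-u)(1-v)(1-1/uv)}\right).
\end{equation}
Each $H_{r,d,\mu}$ is obtained by a finite computation.

\begin{THEOREM}\label{thm:formula}
For $d\ge\delta\binom r2$, the function $H_{r,d,\mu}$ is a Laurent polynomial $H_{r,\mu}\in\Z[u^{\pm1},v^{\pm1}]$ which does not depend on $d$. Let $\ell_r$ be the linear form on symmetric functions that sends a product $\se_{\mu_1}\se_{\mu_2}\cdots$ of elementary symmetric functions to $H_{r,\mu}$. For generic $(p,\bl)$,
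\[
\HD(M(\bl))=(uv)^g\,\ell_r\big(P_{\lambda^1}\cdots P_{\lambda^m}\big),
\]
where $P_\lambda$ is the Hall--Littlewood function with parameter $1/uv$. For semisimple local types this reads $\HD(M(\bl))=(uv)^gH_{r,\mu}$.
\end{THEOREM}

For Fuchsian differential equations, the corresponding problem was solved by Hausel, Letellier and Rodriguez-Villegas \cite{HRV,HLRV} on the side of character varieties, and by Schiffmann \cite{Sch}, Mozgovoy and Schiffmann \cite{MS} and Mellit \cite{Me} on the side of Higgs bundles. In the elliptic case the closest work is that of Rains \cite{R2,R3,R4}. He constructs the moduli spaces as symplectic leaves in moduli spaces of sheaves on noncommutative surfaces, and describes the two-dimensional ones that carry a universal family. He also computes the Chow rings of the ambient spaces of stable sheaves when these are projective \cite[\S18.6]{R4}. We know of no earlier formula for the Hodge--Deligne polynomials of the leaves in higher dimension.

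\subsection{Triality and other consequences}

The elliptic Hall algebra depends symmetrically on three parameters with product one. By Theorem~\ref{thm:formula}, this passes to the moduli spaces.

\begin{THEOREM}\label{thm:triality}
$H_{r,\mu}$ is invariant under all permutations of $(u,v,1/uv)$. Hence, for generic semisimple local types,
\[
\HD(M(\bl))(u,v)=(uv^2)^g\,\HD(M(\bl))(u,1/uv).
\]
\end{THEOREM}

Of the three transpositions, only the exchange of $u$ and $v$ is explained by Hodge theory. The other two change the weights: for instance, they carry the top term $(uv)^{2g}$ to $u^g$ and to $v^g$. Setting $u=1$ shows that the $\chi_y$-genus is palindromic, in analogy with the curious Poincar\'e duality of \cite{HRV}. For the elliptic Painlev\'e equation, $H_{r,\mu}=9+uv+1/u+1/v$.

To state the remaining results, let $\mu$ have $m\ge3$ entries, adding zeros if necessary. Consider the Picard lattice of a blowup of $\P^1\times\P^1$ at $m$ points, with fiber classes $f,f'$ and exceptional classes $e_i$. The orthogonal complement $\Lambda$ of the canonical class is the root lattice of the Kac--Moody algebra $E_{m+1}$. Its simple roots are
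\[
f'-f,\qquad f-e_1-e_2,\qquad e_i-e_{i+1}\quad(1\le i<m).
\]
For $\delta\in\Z$ we put $D(r,\mu)=rf'+(\delta-r)f-\sum\mu_ie_i\in\Lambda$. Then $D(r,\mu)^2=2g-2$.

\begin{THEOREM}\label{thm:geometry}
Let $(p,\bl)$ be generic and let $D=D(r,\mu(\bl))$.
\begin{enumerate}
\item $M(\bl)$ is nonempty if and only if $D$ is a root. It is then smooth and irreducible of dimension $2g$.
\item If the local types are semisimple, $\HD(M(\bl))$ depends only on the Weyl group orbit of $D$. When $D$ is a root, it equals the Hodge--Deligne polynomial of the relative compactified Jacobian of a family of integral curves of arithmetic genus $g$ over $\mathbb A^g$.
\end{enumerate}
\end{THEOREM}

The same polynomials govern the nongeneric case. Fix the points $p_i$. For $\alpha=(r,\mu)$ with $r\ge1$ and $0\le\mu_i\le r$, let $\fM_\alpha$ be the stack of equations of rank $r$ with local type $(1^{\mu_i})$ at $p_i$. Call $\alpha$ \textbf{admissible} if it satisfies the Fuchs relation.

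\begin{THEOREM}\label{thm:all}
With both sums running over admissible $\alpha=(r,\mu)$,
\[
1+\sum_\alpha(uv)^{1-g(\alpha)}\HD(\fM_\alpha)\,t^rz^\mu=\Exp\Big(\sum_\alpha\frac{H_{r,\mu}\,t^rz^\mu}{1-1/uv}\Big).
\]
An equation with local types $\alpha$ exists if and only if $\alpha$ is a sum of admissible classes $\alpha_j$ such that every $D(\alpha_j)$ is a root.
\end{THEOREM}

The existence criteria have the shape of Crawley-Boevey's results on the Deligne--Simpson problem \cite{CB}. They overlap with Rains's results on nonemptiness \cite[\S18.5]{R4}, and we regard them as by-products of the count. We do not determine Betti numbers, and we do not allow singularities on the eight orbits with nontrivial stabilizers.

The proof starts from Rains's factorization of the matrix $A$, which turns an equation into a map between vector bundles pulled back from $E/\sigma_0$ and $E/\sigma_1$. The main point is that, over a finite field, the sum over such pullbacks is an ordered product in the Hall algebra of $E$. This product factors along Fr\u{a}\c{t}il\u{a}'s tensor decomposition of that algebra \cite{F}. A sum over characters then extracts a plethystic logarithm, much as in \cite{HLRV}. The truncation to positive bundles is borrowed from \cite{Sch}. The resulting formula also holds when $\sigma_0=\sigma_1$, where the spectral curves of \cite{R2} are available.

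\subsection{Structure of the paper}

Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:stack} describes the moduli stack in terms of vector bundles. The count is in Section~\ref{sec:count}, and the case $\sigma_0=\sigma_1$ is studied in Section~\ref{sec:spectral}. The four theorems are deduced in Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we evaluate the formula for the elliptic Garnier systems.

\section{Definitions and notation}\label{sec:defs}

\subsection{Elliptic equations and local types}

Let $\tau=\sigma_0\sigma_1$. Since $\tau$ has infinite order, $G$ is the infinite dihedral group, $\tau$ is a translation, and both quotients $\pi_j:E\to E/\sigma_j$ are projective lines. We write $\Pic(E)$ additively and put $h_j=\pi_j^*\O(1)$. The class $\eta=h_1-h_0$ has infinite order. For a partition $\lambda$, let $\O_p^\lambda=\bigoplus_j\O/\mathfrak m_p^{\lambda_j}$.

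An elliptic equation of rank $r$ is an $r$-dimensional $\C(E)$-vector space $V$ with a semilinear action of $G$. This is the same as a system \eqref{eq:system} up to $\sigma_1$-invariant rational gauge transformations. It is also the same as the generic fiber of an elliptic module in the sense of \cite{HC}.

Choose a coherent sheaf $L\subset V$ of rank $r$. Following \cite[\S3.2]{HC}, consider the completed stalks
\[
V_x^-=(\tau^nL)_x,\qquad V_x^+=(\tau^{-n}L)_x\qquad(n\gg0).
\]
They do not depend on $L$ or $n$, because two choices of $L$ agree outside a finite set. The element $\tau$ carries $V_x^\pm$ to $V^\pm_{\tau x}$, and $\sigma_j$ carries $V_x^\pm$ to $V^\mp_{\sigma_jx}$.

\begin{definition}
$V$ is \textbf{nonsingular} on the orbit of $x$ if $V_x^-=V_x^+$ and the stabilizer of $x$ acts trivially on $V_x^+/\mathfrak m_xV_x^+$. If $p$ has trivial stabilizer, $V$ has \textbf{local type} $\lambda$ at $p$ if $V_p^-\subseteq V_p^+$ and $V_p^+/V_p^-\cong\O_p^\lambda$.
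\end{definition}

Two arbitrary lattices have a relative position $\lambda_1\ge\dots\ge\lambda_r$ in $\Z$. Tensoring with a rank one equation makes these integers nonnegative, possibly at the cost of new singularities of scalar type $(c^r)$. So nothing is lost by using partitions.

\begin{definition}\label{def:generic}
The \textbf{Fuchs relation} for $(p,\bl)$ is the condition $\sum|\lambda^i|p_i\in\Z h_0+\Z h_1$. Let $I(\lambda,r')$ be the set of integers $k$ with
\[
\lambda_{r-r'+1}+\dots+\lambda_r\le k\le\lambda_1+\dots+\lambda_{r'}.
\]
We call $(p,\bl)$ \textbf{generic} if the Fuchs relation holds and $\sum k_ip_i\notin\Z h_0+\Z h_1$ whenever $0<r'<r$ and $k_i\in I(\lambda^i,r')$.
\end{definition}

Suppose that $r\ge2$ and $\sum|\lambda^i|$ is even. After appending two scalar types $(1^r)$, generic positions always exist: choose the $p_i$ so that every linear relation among them modulo $\Z h_0+\Z h_1$ is an integer multiple of the Fuchs relation. In particular, no coprimality is assumed.

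\subsection{Modifications}\label{sec:modifs}

The next definition is made in greater generality. Let $E$ be an elliptic curve over a field, with two maps $\pi_0,\pi_1:E\to\P^1$ of degree two, \emph{possibly equal}. Let $\cN\in\Pic^0(E)$, and let $p_1,\dots,p_m$ be rational points, \emph{possibly repeated}.

\begin{definition}
A \textbf{modification} of rank $r$, degree $d$ and type $\bl$ consists of rank $r$ bundles $W_0,W_1$ on $\P^1$, with $\deg W_0=d$, and a chain of injections
\[
L^-:=\pi_0^*W_0\otimes\cN=L_m\subseteq\dots\subseteq L_0=\pi_1^*W_1=:L^+,\qquad L_{i-1}/L_i\cong\O_{p_i}^{\lambda^i}.
\]
It is \textbf{positive} if $W_0$ is globally generated. The stack of positive modifications is denoted by $\fX_{r,d,\bl}$.
\end{definition}

Taking determinants, we see that $\delta=\frac12\sum|\lambda^i|$ is an integer, that $\deg W_1=d+\delta$, and that the class
\begin{equation}\label{eq:xi}
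\xi=(d+\delta)h_1-dh_0-r\cN-\sum|\lambda^i|p_i\in\Pic^0(E)
\end{equation}
vanishes. In a positive modification $W_1$ is globally generated too, since $L^-$ has no nonzero map to a line bundle of negative degree. So only finitely many pairs $(W_0,W_1)$ occur in $\fX_{r,d,\bl}$.

A \textbf{class} is a triple $\beta=(r,d,\mu)$ with $r\ge1$, $d\ge0$, $\mu\in\Z_{\ge0}^m$ and $\sum\mu_i$ even. We write $\fX_\beta$, $\xi(\beta)$ and $g(\beta)$ for the objects attached to the types $\lambda^i=(1^{\mu_i})$, and we put $\bt^\beta=t^rw^dz^\mu$. The map $\xi$ is additive in $\beta$.

\subsection{Hodge--Deligne polynomials}\label{sec:HD}

For a complex variety $Y$, let
\[
\HD(Y)=\sum_{k,a,b}(-1)^kh^{a,b}\big(H_c^k(Y)\big)u^av^b.
\]
By additivity this extends to algebraic spaces of finite type. If $\dim Y=n$, the part of highest total degree is $c(uv)^n$, where $c$ is the number of $n$-dimensional components. Our stacks are finite unions of strata $Y/\Gamma$ with $\Gamma=\Aut W_0\times\Aut W_1$, and for them we put $\HD=\sum\HD(Y)/\HD(\Gamma)$. Over a finite field, their points are counted with weight $1/|\Aut|$.

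We use the following theorem of Katz \cite[Appendix]{HRV}. \emph{Suppose that two integer combinations of complex varieties have models over a finitely generated subring of $\C$, and that these models have the same number of points after every specialization to a finite field. Then the two combinations have the same Hodge--Deligne polynomial.}

A symmetric polynomial in the Frobenius eigenvalues of $E/\F_q$ is a polynomial in $q$ and $|E(\F_q)|$. After clearing denominators, Katz's theorem therefore converts identities between point counts and symmetric rational functions of these eigenvalues into identities for $\HD$, with the eigenvalues replaced by $u$ and $v$. It also gives $\HD(M)=(uv-1)\HD(\fM)$ when one of our stacks $\fM$ is a $\mathbb G_m$-gerbe over an algebraic space $M$.

\subsection{The elliptic Hall algebra}\label{sec:algebra}

Put $(q_1,q_2,q_3)=(u,v,1/uv)$ and
\[
\kappa_k=(1-q_1^k)(1-q_2^k)(1-q_3^k),\qquad R=\Q[u^{\pm1},v^{\pm1},\kappa_1^{-1},\kappa_2^{-1},\dots].
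\]
Let $\mathbf Z^+$ be the set of $(a,b)\in\Z^2$ with $a>0$, or with $a=0$ and $b>0$. The slope of $(a,b)$ is $b/a\in\Q\cup\{\infty\}$.

\begin{definition}\label{def:algebra}
$\fE$ is the $\Q(u,v)$-algebra generated by $U_\ba$, $\ba\in\mathbf Z^+$, with the following relations. Generators of the same slope commute. If $\ba$ is primitive, and the triangle with vertices $0,\ba,\ba+\bb$ is nondegenerate and has no interior lattice point, then
\[
[U_\bb,U_\ba]=\operatorname{sign}\det(\ba,\bb)\,\frac{\theta_{\ba+\bb}}{\kappa_1}.
\]
Here $\sum_{k\ge0}\theta_{k\mathbf c}s^k=\exp\big(\sum_{k\ge1}\kappa_kU_{k\mathbf c}s^k/k\big)$ for primitive $\mathbf c$.
\end{definition}

By \cite[\S\S5--6]{BS}, the monomials whose factors have weakly increasing slopes form a basis of $\fE$, and the structure constants lie in $R$. Specializing them at the Frobenius eigenvalues of an elliptic curve gives the complex algebra with the same presentation.

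We declare this basis to be orthogonal. The square norm of the monomial in which each $U_\ba$ occurs $n_\ba$ times is defined to be
\begin{equation}\label{eq:norm}
\prod_\ba n_\ba!\,\Big(\frac{\gcd(\ba)}{\kappa_{\gcd(\ba)}}\Big)^{n_\ba}.
\end{equation}
This is the bilinear form in \eqref{eq:H}.

The algebra is graded by $\Z^2$, and every graded component of $\Psi(1,1)$ is a finite sum. So the left side of \eqref{eq:H} is a well-defined series
\[
Z=1+\sum_\beta Z_\beta\bt^\beta,\qquad Z_\beta\in R,
\]
indexed by classes. Let $\psi_k$ raise each of $u,v,t,w,z_i$ to the $k$-th power, and let $\Exp=\exp\circ\sum_k\psi_k/k$. Then $H_\beta\in R$. It is symmetric in the $\mu_i$ and is unchanged by adding zeros to $\mu$.

\section{The moduli stack}\label{sec:stack}

In this section the $p_i$ are distinct, so that a chain is determined by its ends. A \textbf{submodification} is a pair of subbundles $W_j'\subseteq W_j$ whose pullbacks agree generically. Suppose that it has rank $r'$ and type $\bn$. Then $\O_{p_i}^{\nu^i}$ is a submodule of $\O_{p_i}^{\lambda^i}$ generated by $r'$ elements, and the quotient is generated by $r-r'$ elements. Hence
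\begin{equation}\label{eq:sub}
|\nu^i|\in I(\lambda^i,r').
\end{equation}

We need three facts. The first holds in the generality of Section~\ref{sec:modifs}. In the other two we are in the setting of the introduction, with $\cN=0$.

\begin{lemma}\label{lem:gap}
Suppose that $W_0=W_0'\oplus W_0''$, and that the degree of each line bundle summand of $W_0'$ exceeds that of each line bundle summand of $W_0''$ by more than $\delta$. Then $W_0'$ is part of a submodification. In particular, a modification of degree $d\ge\delta\binom r2$ with no proper nonzero submodification is positive.
\end{lemma}

\begin{proposition}\label{prop:equiv}
Passing to the generic fiber is an equivalence between the groupoid of modifications of rank $r$ and type $\bl$, and the groupoid of rank $r$ equations that have local type $\lambda^i$ at $p_i$ and are nonsingular on all other orbits.
\end{proposition}

Accordingly, we define $\fM(\bl)$ to be the stack of all modifications of rank $r$ and type $\bl$. By \eqref{eq:xi}, it is empty unless the Fuchs relation holds. Since $\eta$ has infinite order, that relation determines the degree, which we call $d_0$.

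\begin{proposition}\label{prop:smooth}
The stack $\fM(\bl)$ is of finite type. For $n\gg0$ it is isomorphic to $\fX_{r,d_0+rn,\bl}$, formed with $\cN=n\eta$. If $(p,\bl)$ is generic, $\fM(\bl)$ is a $\mathbb G_m$-gerbe over a smooth algebraic space $M(\bl)$, which is empty or of pure dimension $2g$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $a$ be the largest degree in $W_0''$, and let $F$ be the saturation of $\pi_0^*W_0'\otimes\cN$ in $L^+$. Every nonzero quotient bundle of $F$ has slope greater than $2a+2\delta$. The bundle $L^+/F$ contains $\pi_0^*W_0''\otimes\cN$ with colength at most $2\delta$, so its subsheaves have slope at most $2a+2\delta$. Thus $F$ is a step of the Harder--Narasimhan filtration of $L^+$. That filtration is pulled back from $W_1$, because $W_1$ is a sum of line bundles.

If there is no proper nonzero submodification, consecutive degrees in $W_0$ therefore differ by at most $\delta$. If the smallest degree is $a_1$, this gives $d\le ra_1+\delta\binom r2$.
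\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
The group $G$ is the free product of $\langle\sigma_0\rangle$ and $\langle\sigma_1\rangle$. By descent along double covers (see \cite[Lemma 4.1]{HC}), a modification is the same as an equation $V$ with coherent lattices $L^-\subseteq L^+$ satisfying three conditions:
\begin{itemize}
\item $L^+/L^-\cong\bigoplus\O_{p_i}^{\lambda^i}$;
\item $\sigma_0L^-=L^-$ and $\sigma_1L^+=L^+$;
\item each $\sigma_j$ acts trivially on the fibers of its lattice at its fixed points.
\end{itemize}

Suppose such lattices are given. If neither $\sigma_0x$ nor $\tau^{-1}x$ is one of the $p_i$, then
\[
L_x^-=\sigma_0L^-_{\sigma_0x}=\sigma_0L^+_{\sigma_0x}=\tau L^+_{\tau^{-1}x}=\tau L^-_{\tau^{-1}x}.
\]
This can be iterated indefinitely if $x=p_i$, or if the orbit of $x$ contains no $p_i$. For such $x$ we get $L_x^-=V_x^-$, and symmetrically $L_x^+=V_x^+$. Hence $V$ has the required local types. The remaining stalks are also determined by $V$. For a reduced word $\gamma\neq1$, both $L^+_{\gamma p_i}$ and $L^-_{\gamma p_i}$ equal $\gamma V^-_{p_i}$ if $\gamma$ ends in $\sigma_0$, and they equal $\gamma V^+_{p_i}$ if $\gamma$ ends in $\sigma_1$.

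Conversely, given $V$ with these local types, define the stalks of $L^\pm$ by the same formulas. The three conditions then hold, and it remains to check coherence. Any coherent lattice $L$ agrees with $\sigma_0L$ and $\sigma_1L$ outside a finite set. On the orbits that miss this set, the prescribed stalks are those of $L$. On each of the finitely many other orbits, they agree with those of $L$ at all but finitely many points, by the definition of $V^\pm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
There are finitely many possible ranks and types of submodifications, and each determines the degree by \eqref{eq:xi}. Cut the splitting type of $W_0$ at its gaps larger than $\delta$. By Lemma~\ref{lem:gap}, the total degree of each block is bounded, so only finitely many $W_0$ occur. For $n\gg0$, twisting both $W_j$ by $\O(n)$ then gives the stated isomorphism.

Now let $(p,\bl)$ be generic. By \eqref{eq:xi} and \eqref{eq:sub}, every equation in $\fM(\bl)$ is irreducible, so its endomorphisms are scalars. This gives the gerbe.

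Let $\mathfrak Y$ be the stack of pairs consisting of a bundle $W_1$ of degree $d_0+\delta$ and a subsheaf $L^-\subseteq\pi_1^*W_1$ with quotient $\bigoplus\O_{p_i}^{\lambda^i}$. It fibers over the stack of bundles on $\P^1$, with fibers products of orbits in the affine Grassmannian. So it is smooth of dimension $-r^2+\sum\mu_j(r-\mu_j)$. Let $\mathfrak B$ be the fiber over $d_0h_0$ of the determinant map from $\Bun_r(E)$ to the Picard scheme. It is smooth of dimension $-1$, with tangent spaces $H^1(\End^0L^-)$, where $\End^0$ denotes traceless endomorphisms. We have
\[
\fM(\bl)=\mathfrak Y\times_{\mathfrak B}\Bun_{r,d_0}(\P^1).
\]

We claim that this fiber product is transverse. Let $\omega$ be a nonzero regular differential on $E$. By Serre duality, we must show that any $\phi\in H^0(\End^0L^-)$ orthogonal to the images of both tangent spaces is zero. Let $a$ be an ad\`ele of $E/\sigma_j$ with values in $\End(V^{\sigma_j})$. Moving all the lattices by $1+\varepsilon a$ gives a tangent vector to $\Bun_{r,d_0}(\P^1)$ if $j=0$, and to $\mathfrak Y$ if $j=1$. Therefore
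\[
\sum_{x\in E}\operatorname{res}_x\operatorname{tr}(\phi a)\,\omega=0
\]
for all such $a$. This means that the trace of $\phi\,\omega$ along $\pi_j$ vanishes. Since $\sigma_j^*\omega=-\omega$, it follows that $\phi$ commutes with $\sigma_j$. So $\phi$ is a traceless endomorphism of the equation, and $\phi=0$.

Hence $\fM(\bl)$ is smooth of dimension $\sum\mu_j(r-\mu_j)-2r^2+1=2g-1$.
\end{proof}

\section{Counting modifications}\label{sec:count}

\subsection{Statements}

In this section $\pi_0,\pi_1,\cN$ and the $p_i$ are arbitrary, as in Section~\ref{sec:modifs}. Recall from \cite[Chapter III]{Mac} that
\[
P_\lambda=\sum_{\nu\le\lambda}b_{\lambda\nu}\,\se_{\nu_1'}\se_{\nu_2'}\cdots,\qquad b_{\lambda\nu}\in\Z[q_3],\quad b_{\lambda\lambda}=1,
\]
where $\le$ is the dominance order and $\nu'$ is the transpose of $\nu$. Put $b_{\bl\bn}=\prod_ib_{\lambda^i\nu^i}$.

\begin{theorem}\label{thm:count}
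Over $\C$ we have
\begin{equation}\label{eq:master}
1+\sum_\beta(uv)^{1-g(\beta)}\HD(\fX_\beta)\,\bt^\beta=\Exp\Big(\sum_{\xi(\beta)=0}\frac{H_\beta\,\bt^\beta}{1-q_3}\Big).
\end{equation}
For arbitrary types,
\begin{equation}\label{eq:linear}
(uv)^{-g(\bl)}\HD(\fX_{r,d,\bl})=\sum_{\bn\le\bl}b_{\bl\bn}\,(uv)^{-g(\bn)}\HD(\fX_{r,d,\mu(\bn)}),
\end{equation}
where on the right the point $p_i$ is repeated once for each column of $\nu^i$.
\end{theorem}

\begin{corollary}\label{cor:support}
$H_{r,d,\mu}=0$ if some $\mu_i>r$.
\end{corollary}

\begin{proof}
Take $\pi_0=\pi_1$ and $\cN=0$, and let all the $p_i$ be the same ramification point. Then $\xi=0$ identically. The left side of \eqref{eq:master} is supported on the classes with all $\mu_i\le r$. This set is closed under addition, so it also supports the plethystic logarithm.
\end{proof}

\subsection{The Hall algebra over a finite field}

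Let $E$ be an elliptic curve over $\F_q$ with origin $x_0$. We evaluate elements of $R$ by taking $u,v$ to be the Frobenius eigenvalues. Thus $q_3=1/q$ and $\kappa_k=|E(\F_{q^k})|(1-q^{-k})$. We view a character of $E(\F_q)=\Pic^0(E)$ as a character of $\Pic(E)$ that is trivial on $\O(x_0)$.

The Hall algebra $\mathbf H$ has a basis of isomorphism classes of coherent sheaves. Its product and its Hermitian form, antilinear in the first argument, are
\[
[F][F']=q^{\chi(F,F')/2}\sum_{[S]}\#\{S'\subseteq S: S'\cong F',\ S/S'\cong F\}\,[S],
\qquad([F],[F'])=\frac{\delta_{[F],[F']}}{|\Aut F|}.
\]
Here $\chi(F,F')=\operatorname{rk}F\deg F'-\deg F\operatorname{rk}F'$.

Let $\ba\in\mathbf Z^+$ be primitive. By Atiyah's theorem, in the form given in \cite[\S1]{BS}, the category of semistable sheaves with the slope of $\ba$ is equivalent to the category of torsion sheaves. Let $F_{\ba,x}$ be the stable sheaf corresponding to a closed point $x$. For rational $x$ we have $F_{(0,1),x}=\O/\mathfrak m_x$ and $F_{(1,n),x}=\O(x+(n-1)x_0)$.

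Suppose that $x$ has degree $e$. The iterated extensions of $F_{\ba,x}$ span a copy of the ring of symmetric functions \cite[Chapters II--III]{Mac}. We normalize the identification so that $P_\lambda$, with parameter $q^{-e}$, is
\begin{equation}\label{eq:HL}
q^{e\sum_j(\lambda_j')^2/2}\cdot[\text{the object corresponding to }\O_x^\lambda].
\end{equation}
The Hermitian form then becomes the Hall--Littlewood scalar product, for which the power sum $\pw_k$ has square norm $k/(1-q^{-ek})$.

For $x\in E(\F_{q^K})$ lying over a closed point of degree $e$, let $\pw_{K\ba}(x)$ be the power sum $\pw_{K/e}$ in the corresponding copy. For a character $\varphi$ of $E(\F_{q^K})$, put
\[
U^\varphi_{K\ba}=\frac1{|E(\F_{q^K})|}\sum_{x\in E(\F_{q^K})}\varphi(x)\,\pw_{K\ba}(x).
\]
This depends only on the Frobenius orbit of $\varphi$.

A character $\rho$ of $E(\F_{q^n})$ is \textbf{primitive of degree} $n$ if its Frobenius orbit has $n$ elements. By Lang's theorem, every $\varphi$ is uniquely of the form $\rho\circ\Nm$, with $\rho$ primitive of some degree $n\mid K$. Let $\mathcal P$ be a set of representatives for the orbits of primitive characters of all degrees.

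\begin{theorem}[Burban--Schiffmann \cite{BS}, Fr\u{a}\c{t}il\u{a} {\cite[\S5]{F}}]\label{thm:fratila}
For $\rho\in\mathcal P$ of degree $n$, let $\fE_n$ be the specialization of $\fE$ at the $n$-th powers of the Frobenius eigenvalues. There are a sign $\epsilon_\rho$ and an algebra homomorphism $\iota_\rho:\fE_n\to\mathbf H$ such that
\[
\iota_\rho(U_{k\ba})=\epsilon_\rho^k\,U^{\rho\circ\Nm}_{nk\ba}\qquad(\ba\text{ primitive},\ k\ge1).
\]
The images of $\iota_\rho$ and $\iota_{\rho'}$ commute for $\rho\ne\rho'$.
\end{theorem}

The generators used in these references are $U^\varphi_{K\ba}$ multiplied by $\kappa_K/\big(K(q^{1/2}-q^{-1/2})\big)$. This rescaling turns their relations into those of Definition~\ref{def:algebra}. We allow the sign $\epsilon_\rho$ because it is sensitive to the normalization of cusp forms. It will cancel.

\begin{lemma}\label{lem:orth}
Let $A_\rho,B_\rho$ be basis monomials, almost all equal to $1$. Then
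\[
\Big(\prod_\rho\iota_\rho A_\rho,\ \prod_\rho\iota_\rho B_\rho\Big)=\prod_\rho\psi_{\deg\rho}\langle A_\rho,B_\rho\rangle.
\]
\end{lemma}

\begin{proof}
Since the different images commute, we can reorder both products by increasing slope. If $F_1,\dots,F_l$ are semistable with strictly increasing slopes, put $c=\sum_{i<j}\dim\Hom(F_i,F_j)$. Then
\[
[F_1]\cdots[F_l]=q^{c/2}\big[\textstyle\bigoplus F_i\big],\qquad|\Aut\bigoplus F_i|=q^c\prod|\Aut F_i|.
\]
So the form on ordered products is the product of the forms for the individual slopes.

For a single slope, the algebra is the symmetric algebra on the span of the power sums, with the induced scalar product. It remains to compute the form on that span:
\[
(U^\varphi_{K\ba},U^{\varphi'}_{K\ba})=\frac{\sum_x\sum_{j=0}^{K-1}\ov{\varphi(x)}\,\varphi'(\mathrm{Fr}^jx)}{|E(\F_{q^K})|^2(1-q^{-K})}
=\frac{\#\{j \bmod K:\varphi'\circ\mathrm{Fr}^j=\varphi\}}{\kappa_K}.
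\]
This vanishes for distinct orbits. For $\varphi=\varphi'=\rho\circ\Nm$ and $K=nk$ it is $k/\kappa_{nk}$, in agreement with \eqref{eq:norm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

We first prove the two identities over $\F_q$, with point counts in place of $\HD$.

\emph{Step 1: the count is a scalar product.} For a line bundle or a skyscraper sheaf $F$ of degree one, put
\[
\Theta_F(s)=\sum_{k\ge0}q^{k^2/2}[F^{\oplus k}]s^k.
\]
Here the line bundle may have any degree. Let $F_n=\pi_0^*\O(n)\otimes\cN$, and consider the ordered product $\Psi^-=\Theta_{F_0}(t)\Theta_{F_1}(tw)\Theta_{F_2}(tw^2)\cdots$. For $W_0=\bigoplus_{n\ge0}\O(n)^{\oplus k_n}$ we have
\[
[F_0^{\oplus k_0}][F_1^{\oplus k_1}]\cdots=q^{\sum_{a<b}k_ak_b(b-a)}[L^-],\qquad
\frac{|\Aut L^-|}{|\Aut W_0|}=q^{\sum_{a<b}k_ak_b(b-a-1)}.
\]
The second formula holds because, for $a<b$, the space $\Hom(F_a,F_b)$ has dimension $2(b-a)$ and $\Hom(\O(a),\O(b))$ has dimension $b-a+1$. Since $r^2/2=\sum k_n^2/2+\sum_{a<b}k_ak_b$, we get
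\[
\Psi^-=\sum_{W_0}q^{r^2/2}\,\frac{|\Aut L^-|}{|\Aut W_0|}\,[L^-]\,t^rw^d,
\]
summed over globally generated $W_0$. Define $\Psi^+$ in the same way from the bundles $\pi_1^*\O(n)$, with $t=w=1$.

Let $P_\lambda(p)$ be the element \eqref{eq:HL} for torsion sheaves at $p$. The coefficient of $[L^+]$ in $[\O_{p_1}^{\lambda^1}]\cdots[\O_{p_m}^{\lambda^m}][L^-]$ is $q^{-r\delta}$ times the number of chains of type $\bl$ in $L^+$ whose last term is isomorphic to $L^-$. We have $r^2+\frac12\sum\mu_j^2-r\delta=1-g$. Therefore
\begin{equation}\label{eq:scalar}
\big(\Psi^+,\ P_{\lambda^1}(p_1)\cdots P_{\lambda^m}(p_m)\Psi^-\big)=\sum_{r,d}q^{1-g}\,|\fX_{r,d,\bl}(\F_q)|\,t^rw^d,
\end{equation}
where the rank zero term is $1$ if all the $\lambda^i$ are empty and $0$ otherwise. Expanding each $P_{\lambda^i}$ in elementary symmetric functions gives \eqref{eq:linear}. Since $P_{(1^k)}=\se_k$, the left side of \eqref{eq:master} becomes
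\[
Z_E=\big(\Psi^+,\ \Theta_{\O/\mathfrak m_{p_1}}(z_1)\cdots\Theta_{\O/\mathfrak m_{p_m}}(z_m)\Psi^-\big).
\]

\emph{Step 2: factorization.} Let $F=F_{\ba,x}$ with $x$ rational. Then
\[
\Theta_F(s)=\sum_k\se_ks^k=\exp\sum_K\frac{(-1)^{K-1}}K\,\pw_{K\ba}(x)s^K,
\qquad \pw_{K\ba}(x)=\sum_\varphi\varphi(x)^{-1}U_{K\ba}^\varphi.
\]
For $K=nk$ and $\rho\in\mathcal P$ of degree $n$, the orbit of $\rho\circ\Nm$ has $n$ elements, and each takes the value $\rho(x)^k$ at $x$. Collecting the terms by orbits gives
\[
\Theta_F(s)=\prod_{\rho\in\mathcal P}\iota_\rho\Phi_\ba\big(\epsilon'_\rho\,\rho(x)^{-1}s^n\big),\qquad n=\deg\rho,\quad\epsilon_\rho'=(-1)^{n-1}\epsilon_\rho.
\]
Substitute this for every $\Theta$ in $Z_E$. Only finitely many $\rho$ contribute to a given coefficient. By Theorem~\ref{thm:fratila} and Lemma~\ref{lem:orth}, $Z_E$ is a product over $\rho$ of copies of $\psi_nZ$ with rescaled arguments.

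Consider the term of class $\beta$ in the copy indexed by $\rho$. The signs contribute $(\epsilon_\rho')^{2r+2\delta}=1$. The characters contribute $\rho((d+\delta)h_1)$ from the first argument, by antilinearity, and $\rho(dh_0+r\cN+\sum\mu_ip_i)^{-1}$ from the second. Hence
\[
Z_E=\prod_{\rho\in\mathcal P}\Big(1+\sum_\beta\rho(\xi(\beta))\,\psi_{\deg\rho}(Z_\beta\bt^\beta)\Big).
\]

\emph{Step 3: summing over characters.} By definition, $\log Z=\sum_{\beta,k}\psi_k(H_\beta\bt^\beta/\kappa_1)/k$. Since $\xi$ is additive,
\[
\log Z_E=\sum_\beta\sum_{K\ge1}\psi_K\Big(\frac{H_\beta\bt^\beta}{\kappa_1}\Big)\sum_{nk=K}\ \sum_{\substack{\rho\in\mathcal P\\ \deg\rho=n}}\frac{\rho(\xi(\beta))^k}{k}.
\]
The inner double sum equals $\frac1K\sum_\varphi\varphi(\xi(\beta))$, where $\varphi$ runs over all characters of $E(\F_{q^K})$. It vanishes if $\xi(\beta)\ne0$, and it equals $(1-u^K)(1-v^K)/K$ otherwise. This proves \eqref{eq:master} over $\F_q$.

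\emph{Step 4: passage to $\C$.} A given coefficient of \eqref{eq:master} involves finitely many classes. Spread out the data over a finitely generated subring of $\C$, and localize it so that each of the finitely many nonzero elements $\xi(\beta)$ involved stays nonzero in every fiber. The coefficient is then given by the same element of $R$ over every finite field. This element is symmetric in $u$ and $v$, as are Definition~\ref{def:algebra} and \eqref{eq:norm}. Katz's theorem now gives \eqref{eq:master}, and likewise \eqref{eq:linear}. \qed

\section{Spectral curves}\label{sec:spectral}

The coefficients $H_\beta$ are universal, so we may study them when $\pi_0=\pi_1$. The geometry of this case is due to Rains \cite{R2}, and Proposition~\ref{prop:root} is a form of the classical Cremona reduction on anticanonical surfaces (compare \cite{Ha}). We include the proofs of what we use.

A \textbf{marked surface} $X$ is the blowup of $\P^1\times\P^1$ at $m\ge3$ distinct points $p_i$ of a smooth curve $E$ of bidegree $(2,2)$. Let $Q\cong E$ be the strict transform, which is anticanonical. Let $\pi_0=\pi_1=\pi$ be the restriction to $E$ of the ruling with fiber class $f$, and put $h=f|_E$ and $\cN=(f-f')|_E$. Restriction to $Q$ is a homomorphism $\xi:\Lambda\to\Pic^0(E)$, and
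\[
\xi(D(r,\mu))=\delta h-r\cN-\sum\mu_ip_i.
\]
This agrees with \eqref{eq:xi}, for every $d$.

Let $D\in\Lambda$ with $r=D\cdot f>0$. We call $X$ \textbf{$D$-generic} if $\ker\xi=\Z D$. Such a surface exists unless $D=f'-f$. Indeed, $\Lambda/\Z D$ has cyclic torsion, so it embeds in $\Pic^0(E)$. Since $\Pic^0(E)$ is divisible, any homomorphism $\Lambda\to\Pic^0(E)$ comes from a choice of $\cN$ and the $p_i$. As $f'-f$ and $e_i-e_j$ are not in $\Z D$, we get $\cN\ne0$ and $p_i\ne p_j$. The pencils $|h|$ and $|h-\cN|$ then embed $E$ in $\P^1\times\P^1$.

Let $X$ be $D$-generic, and let $A\subseteq|D|$ be the set of curves disjoint from $Q$. Every component of such a curve has class in $\Z D$, so the curve is integral. As $\O_Q(D)$ is trivial, $A$ is empty or the complement of a hyperplane. If $C\in A$, then $\O_C(C)=\omega_C$, so $\dim|D|=g$ and $A\cong\mathbb A^g$. Let $\ov J\to A$ be the relative compactified Jacobian \cite{AK}, parametrizing torsion-free sheaves of rank one and degree zero.

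\begin{proposition}\label{prop:spectral}
Let $\beta=(r,d,\mu)$ be a class with $d\ge\delta\binom r2$, and let $X$ be $D(r,\mu)$-generic. Then $H_\beta=(uv)^{-g}\HD(\ov J)$.
\end{proposition}

\begin{proposition}\label{prop:root}
If $X$ is $D$-generic, then $A$ is nonempty if and only if $D$ is a root.
\end{proposition}

\begin{corollary}\label{cor:H}
For $d\ge\delta\binom r2$, the function $H_{r,d,\mu}$ is a Laurent polynomial $H_{r,\mu}$ with integer coefficients, independent of $d$. It depends only on the Weyl group orbit of $D(r,\mu)$. It vanishes unless $D(r,\mu)$ is a root, and in that case it equals $(uv)^g$ plus terms of lower total degree.
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
No class of rank less than $r$ is killed by $\xi$. So \eqref{eq:master} gives
\[
H_\beta=(uv)^{-g}(uv-1)\HD(\fX_\beta).
\]
By Katz's theorem, it suffices to prove that $(q-1)|\fX_\beta(\F_q)|=|\ov J(\F_q)|$ after spreading out. We spread out so that $\xi(D(r',\mu'))$ stays nonzero for all $(r',\mu')\neq0,(r,\mu)$ with $0\le r'\le r$, $0\le\mu_i'\le\mu_i$ and $\sum\mu_i'$ even. Then all curves in $A$ are geometrically integral. Moreover, modifications of class $\beta$ have no proper nonzero submodifications, so they are automatically positive by Lemma~\ref{lem:gap}.

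Let $\mathrm{pr}:\P^1\times\P^1\to\P^1$ be the ruling extending $\pi$. The restriction map $\mathrm{pr}_*\O(f')\to\pi_*\O_E(f')$ is an isomorphism, because $\O(f'-E)$ has degree $-1$ on the fibers. So a map $L^-\to L^+$ extends uniquely to a map
\[
B:\mathrm{pr}^*(W_0(1))\otimes\O(-f')\longrightarrow\mathrm{pr}^*W_1.
\]
For a modification, the curve $\ov C=\{\det B=0\}$ has class $rf'+(\delta-r)f$ and cuts out $\sum\mu_ip_i$ on $E$. Since $B$ has corank $\mu_i$ at $p_i$, the multiplicity of $\ov C$ there is at least $\mu_i$, and hence equal to $\mu_i$. So the strict transform $C$ belongs to $A$. In particular $\ov C$ is integral, and $F=\operatorname{coker}B$ is a torsion-free sheaf of rank one on it, with $\chi(F)=d+\delta+r$.

Conversely, let $C\in A$ have image $\ov C$, and let $F$ be such a sheaf on $\ov C$. As $\ov C$ is finite over $\P^1$, the relative Beilinson resolution presents $F$ functorially as the cokernel of a map $B$ as above, with $W_1=\mathrm{pr}_*F$ and $W_0(1)=\mathrm{pr}_*F(-f')$. It remains to express the condition on $L^+/L^-=F|_E$.

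Let $y$ be a local equation of $E$ at $p_i$, and let $\mathfrak m$ be the maximal ideal of $p_i$. The module $F/yF$ has length $\mu_i$, so it has type $(1^{\mu_i})$ if and only if $\mathfrak mF=yF$. This says that $F$ is a module over $\O_{\ov C}[\mathfrak m/y]$. That ring is $\O_C$, because $C$ misses $Q$.

Thus $\fX_\beta(\F_q)$ is the groupoid of pairs consisting of a curve $C\in A(\F_q)$ and a torsion-free sheaf of rank one on $C$ with a prescribed Euler characteristic. Each pair has $q-1$ automorphisms. By the Weil bounds, a geometrically integral curve over $\F_q$ has a line bundle of degree one. So the number of pairs does not depend on the Euler characteristic, and it equals $|\ov J(\F_q)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Write $D=rf'+sf-\sum\mu_ie_i$, so that $\sum\mu_i=2r+2s$. In terms of simple roots,
\begin{equation}\label{eq:coords}
D=r(f'-f)+(r+s)(f-e_1-e_2)+(r+s-\mu_1)(e_1-e_2)+\sum_{j=2}^{m-1}\Big(\sum_{i>j}\mu_i\Big)(e_j-e_{j+1}).
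\end{equation}
Each of the two conditions implies that $s\ge0$ and that all $\mu_i\ge0$. For an integral curve this is clear. If $D$ is a root, it is positive because $r>0$, and it is not $f'-f$ because $\cN\neq0$. So it stays positive when we exchange $f$ and $f'$, or permute the $e_i$. The inequalities then follow from the first and last coefficients in \eqref{eq:coords}.

We may therefore assume that $s\ge0$ and $\mu_1\ge\dots\ge\mu_m\ge0$. We argue by induction on $r+s$.

Suppose that $s=0$. An integral curve of class $D$ is then a fiber of the second ruling, and a root satisfies $\sum\mu_i^2\le2$. Both conditions force $D=f'-e_1-e_2$. For this class both hold, since $\xi(D)=0$ puts $p_1$ and $p_2$ on a common fiber. So from now on $s>0$. Exchanging the rulings if necessary, we have $0<r\le s$.

Suppose that $\mu_1+\mu_2>r$. The classes $f-e_i-e_j$ are not in $\ker\xi$, so $f-e_1$, $f-e_2$, $e_3,\dots,e_m$ are disjoint $(-1)$-curves. Contracting them gives $\P^1\times\P^1$ or the second Hirzebruch surface. The latter is excluded, because its negative section would have class $f'-e_1-e_2\notin\ker\xi$ and would miss $Q$. We obtain a new marking of $X$, which differs from the old one by the reflection in $f-e_1-e_2$. It leaves $r$ unchanged and decreases $s$, so the induction hypothesis applies.

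Finally, suppose that $\mu_1+\mu_2\le r\le s$. Then $D$ has nonnegative intersection with every simple root. By \eqref{eq:coords}, it is a nonnegative combination of simple roots with connected support. So it is an imaginary root \cite[Theorem 5.4]{Kac}, and we must show that $A\ne\emptyset$. Put $Q_k=Q+e_{k+1}+\dots+e_m$ and $\mu_{m+1}=0$. Then
\[
D=(s-r)f+(r-\mu_1-\mu_2)(f+f')+(\mu_1-\mu_2)(f+f'-e_1)+\sum_{k=2}^m(\mu_k-\mu_{k+1})Q_k.
\]
The first three classes are nef, so a curve with negative intersection with $D$ would be $Q$ or some $e_i$. But $D\cdot Q=0$ and $D\cdot e_i\ge0$. Hence $D$ is nef.

If $D^2>0$, Kawamata--Viehweg vanishing gives $H^1(X,\O(D-Q))=0$. A trivialization of $\O_Q(D)$ then extends to $X$, and its zero locus lies in $A$.

If $D^2=0$, then $D$ is a multiple of the null root of an affine subdiagram \cite[Proposition 5.7]{Kac}. The only such subdiagram is affine $E_8$, so $D=nQ_8$. Let $Q'$ be the strict transform of $E$ in the blowup at the first eight points. The bundle $\O_{Q'}(Q')$ has order exactly $n$, so $\O_{Q'}(kQ')$ has no cohomology for $0<k<n$. By induction, $H^1(\O(kQ'))=0$ for $0\le k<n$. Thus $|nQ'|$ has a member disjoint from $Q'$, and its preimage lies in $A$.
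\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
If $D=f'-f$, then $H_{1,d,0}=\kappa_1\langle U_{(1,2d)},U_{(1,2d)}\rangle=1$. Otherwise choose a $D$-generic surface and apply the two propositions. The fibers of $\ov J\to A$ are irreducible of dimension $g$, because the curves are integral and locally planar \cite{AIK}. So if $D$ is a root, $\ov J$ has dimension $2g$ and exactly one component of that dimension. This gives the leading term.

Only Weyl invariance remains. For nonroots $H_{r,\mu}=0$, and for real roots $g=0$ and $H_{r,\mu}=1$. If $D$ is an imaginary root, $\ker\xi$ contains no real root. As in the previous proof, every simple reflection is then realized by a change of marking of $X$. In each marking $D\cdot f>0$, since $D$ is the class of an integral curve with $g\geq1$. The space $\ov J$ does not depend on the marking.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

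We return to the setting of the introduction. We take $\cN=n\eta$ with $n\gg0$, as in Proposition~\ref{prop:smooth}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The first assertion is part of Corollary~\ref{cor:H}. Let $d=d_0+rn$, so that $\fM(\bl)\cong\fX_{r,d,\bl}$ and $d\ge\delta\binom r2$. Let $\bn\le\bl$ and $\beta=(r,d,\mu(\bn))$, with the points repeated as in \eqref{eq:linear}. We claim that
\begin{equation}\label{eq:single}
(uv)^{-g(\bn)}(uv-1)\HD(\fX_\beta)=H_{r,\mu(\bn)}.
\end{equation}
If some $\nu^i$ has more than $r$ parts, both sides vanish. Otherwise, since $\xi(\beta)=0$, it suffices to show that only the linear term of $\Exp$ contributes to the coefficient of $\bt^\beta$ in \eqref{eq:master}.

Any other nonzero term gives a decomposition $\beta=\beta'+\beta''$ with $0<r'<r$ and $\xi(\beta')=0$. By Corollary~\ref{cor:support}, we may assume that $\mu_j'\le r'$ and $\mu_j''\le r-r'$. Thus
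\[
\max(0,\mu_j-r+r')\le\mu_j'\le\min(\mu_j,r').
\]
Let $k_i$ be the sum of the $\mu_j'$ over the columns of $\nu^i$. Summing these inequalities gives $k_i\in I(\nu^i,r')\subseteq I(\lambda^i,r')$. But $\xi(\beta')=0$ implies $\sum k_ip_i\in\Z h_0+\Z h_1$, which contradicts genericity.

This proves \eqref{eq:single}. Substituting it in \eqref{eq:linear}, we obtain
\begin{equation}\label{eq:final}
(uv)^{-g}\HD(M(\bl))=\sum_{\bn\le\bl}b_{\bl\bn}H_{r,\mu(\bn)}=\ell_r(P_{\lambda^1}\cdots P_{\lambda^m}).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triality}]
The group $S_3$ acts on $\Q(u,v)$ by permuting $q_1,q_2,q_3$. It fixes every $\kappa_k$ and commutes with every $\psi_k$. The relations of $\fE$ involve $u$ and $v$ only through the $\kappa_k$, so its structure constants in the monomial basis are invariant. The norms \eqref{eq:norm} are invariant too. Hence so are $Z$ and all the $H_\beta$. The displayed identity follows from Theorem~\ref{thm:formula} by exchanging $q_2$ and $q_3$.
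\end{proof}

\begin{remark}
The Hall--Littlewood parameter singles out $q_3$, so for nonsemisimple types the symmetry takes a different form. Let $K_{\lambda\nu}$ be the Kostka--Foulkes polynomials and $s_\lambda$ the Schur functions. If $(p,\bl)$ is generic, Theorem~\ref{thm:formula} gives
\[
\sum_{\bn\le\bl}\prod_iK_{\lambda^i\nu^i}(q_3)\,(uv)^{-g(\bn)}\HD(M(\bn))=\ell_r(s_{\lambda^1}\cdots s_{\lambda^m}),
\]
where the $\nu^i$ have at most $r$ parts. The right side is $S_3$-invariant.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
If $\bn<\bl$, then $g(\bn)<g$, and $b_{\bl\bn}$ is a polynomial in $1/uv$. By \eqref{eq:final} and Corollary~\ref{cor:H}, the coefficient of $(uv)^{2g}$ in $\HD(M(\bl))$ is therefore $1$ if $D$ is a root and $0$ otherwise. By Proposition~\ref{prop:smooth}, this coefficient is the number of irreducible components of $M(\bl)$. This proves (1).

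Part (2) follows from Theorem~\ref{thm:formula}, Proposition~\ref{prop:spectral} and Corollary~\ref{cor:H}. For $D=f'-f$, take the family consisting of a single line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $(r,d,\mu)$ be a class with all $\mu_i\le r$. It is killed by $\xi$ if and only if $\alpha=(r,\mu)$ is admissible and $d=d_0(\alpha)+rn$. A given coefficient of the claimed identity involves finitely many $\alpha$. For $n\gg0$, all of them satisfy $\fX_{r,d,\mu}\cong\fM_\alpha$ and $H_{r,d,\mu}=H_{r,\mu}$. So the identity follows from \eqref{eq:master} and Corollary~\ref{cor:support}.

Expand both sides by decreasing total degree in $u,v$. The coefficient of $t^rz^\mu$ on the right is a combination, with positive rational coefficients, of products of factors $\psi_k(H_{\alpha_j}/(1-q_3))$ with $D(\alpha_j)$ a root. Each product has a power of $uv$ as its leading term, so the leading terms cannot cancel. The coefficient is therefore nonzero exactly when $\alpha$ has a decomposition as in the statement. For the same reason, $\HD(\fM_\alpha)\neq0$ exactly when $\fM_\alpha$ is nonempty.
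\end{proof}

\section{Examples}\label{sec:examples}

Consider equations of rank two with $m=2g+6$ singularities of type $(1)$. For $g=0$ this is the elliptic hypergeometric equation, and for $g=1$ it is the linear problem of the elliptic Painlev\'e equation. Larger $g$ gives the elliptic Garnier systems of Ormerod and Rains \cite{OR}.

\begin{proposition}
For generic positions, $(uv)^{-g}\HD(M(\bl))$ is the coefficient of $y^g$ in
\[
\frac{(1+y)^{2g+5}}{(1-y)^2(1-uvy)(1-y/u)(1-y/v)}.
\]
\end{proposition}

\begin{proof}
Put $\Pi(y)=\prod_i(1-y/q_i)$, $s_1=\sum q_i$ and $s_2=\sum q_i^{-1}$. Then $\kappa_1=s_2-s_1$ and
\[
\exp\Big(\sum_{k\ge1}\frac{\kappa_ky^k}{k}\Big)=1+\frac{\kappa_1y(1+y)}{\Pi(y)}=:\sum_{k\ge0}\zeta_ky^k=\zeta(y).
\]
In the component of $\fE$ of degree $(2,2c)$, write $y^j$ for $U_{(1,c-j)}U_{(1,c+j)}$. By Lemma~\ref{lem:orth}, our form specializes to that of $\mathbf H$. So the Gindikin--Karpelevich formula in rank two (see \cite[\S1]{SV}) gives
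\[
\kappa_1^2\langle y^i,y^j\rangle=\delta_{ij}+\zeta_{-i-j},
\]
where $\zeta_k=0$ for $k<0$.

The component of $\Psi(1,1)$ in this degree is the sum of the $y^j$ with $0<j\le c$ and $j\equiv c\pmod 2$. If $c$ is even, there is one further term,
\[
\phi=\tfrac12\big(U_{(1,c)}^2-U_{(2,2c)}\big)=\frac{1+s_2+y-y^{-1}}{2+s_1+s_2}.
\]
The last equality is the relation for $[U_{(1,c+1)},U_{(1,c-1)}]$. Expanding shows that $\phi(1/y)+\zeta(y)\phi(y)=1+\kappa_1y^2/\Pi(y)$. Let $S(y)$ be a Laurent polynomial with exponents in $[-c,c]$. Summing the geometric series, we find for either parity of $c$ that
\begin{equation}\label{eq:rank2}
\kappa_1^2\langle\Psi(1,1),S\rangle=\frac{S(1)+(-1)^cS(-1)}2+\kappa_1\,[y^0]\,\frac{y^2S(y)}{(1-y)\Pi(y)}.
\end{equation}

Take $d$ large and odd, and let $\beta=(2,d,(1^m))$. The coefficient of $z_1\cdots z_m$ in $\prod\Phi_{(0,1)}(z_i)$ is $U_{(0,1)}^m$. Since $\Psi$ is orthogonal to $\fE\,U_{(0,1)}$, we may let this element act by commutators, using $[U_{(0,1)},U_{(1,a)}]=U_{(1,a+1)}$. Thus $Z_\beta=\langle\Psi(1,1),S\rangle$ with
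\[
S=y^{-\delta}(1+y)^m(y+y^3+\dots+y^d),\qquad\delta=g+3.
\]

In rank one, $Z_{1,d',\mu'}=1/\kappa_1$ whenever all $\mu_i'\le1$. Taking the logarithm gives
\[
\frac{H_\beta}{\kappa_1}=Z_\beta-\frac{(d+1)2^{m-2}}{\kappa_1^2}.
\]
The subtracted term cancels the first term of \eqref{eq:rank2}. What remains is
\[
H_\beta=[y^0]\,\frac{y^{3-\delta}(1+y)^m}{(1-y^2)(1-y)\Pi(y)},
\]
which is the stated coefficient.
\end{proof}

For $g=0$ the answer is $1$, as rigidity requires. For $g=1$ it is
\[
\HD(M)=u^2v^2+9uv+u+v=(u^2v^2+10uv+1)-(1-u)(1-v).
\]
This is the Hodge--Deligne polynomial of the complement of a smooth anticanonical curve in a rational surface with $K^2=0$, in agreement with \cite{Sa,R3}. For $g=2$ we obtain
\[
\HD(M)=u^4v^4+11u^3v^3+u^3v^2+u^2v^3+57u^2v^2+11u^2v+11uv^2+u^2+uv+v^2.
\]
Here triality fixes $u^2v^2$ and permutes each of the triples $\{u^4v^4,u^2,v^2\}$, $\{u^3v^3,u^2v,uv^2\}$ and $\{u^3v^2,u^2v^3,uv\}$.

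\end{document}
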